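\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\vol}{\,d\mathrm{Vol}}

\begin{document}

\title[Convexity and the Dirichlet problem]{Convex functions and the solvability of the Dirichlet problem for harmonic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Dirichlet problem for harmonic maps, with arbitrary continuous data, into any compact manifold that has strictly convex boundary and carries a strictly convex function. The metric of the domain need only be bounded, measurable, and continuous at boundary points. This extends a theorem of S.~Pigola and G.~Veronelli. Our main result is the converse: for no other compact target does such solvability hold and persist under $C^\infty$-small changes of the target metric. We also characterize, in the same sense, the targets for which continuity of the domain metric at the boundary can be dropped.
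\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Throughout the paper the domain $M$ is a smooth compact connected manifold of dimension $m\ge2$ with nonempty boundary. The target $(N,h)$ is a smooth compact connected Riemannian manifold of dimension $n\geq 2$, possibly with boundary. A \emph{measurable metric} on $M$ is a measurable symmetric tensor $g$ with $\Lambda^{-1}g_0\le g\le\Lambda g_0$ for some constant $\Lambda$, where $g_0$ is a fixed smooth metric. In local coordinates put $a=\sqrt{\det g}\,g^{-1}$. The Euler--Lagrange system of the energy $\frac12\int_M|du|^2\vol$ is then
\begin{equation}\label{system}
\dv(aDu^i)+\Gamma^i_{jk}(u)\,aDu^j\cdot Du^k=0 ,
\end{equation}
which we abbreviate to $\Delta u=0$. Given $f:\partial M\to N$, a \emph{solution} of the Dirichlet problem
\begin{equation}\label{DP}
\Delta u=0\ \text{ in }\inte M,\qquad u=f\ \text{ on }\partial M
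\end{equation}
is a map $u\in C^0(M,N)\cap W^{1,2}_{\rm loc}(\inte M)$ that extends $f$ and satisfies \eqref{system} weakly. A solution is smooth on every open subset of $\inte M$ on which $g$ is smooth.

The classical existence theorem is due to Hildebrandt, Kaul and Widman \cite{HKW}. Its target is a geodesic ball whose radius is restricted by an upper curvature bound; see \cite{GH} for a priori estimates and \cite{ACM} for continuous data. Pigola and Veronelli \cite{PV} removed the curvature bound. For smooth $g$ and Lipschitz $f$, they solved \eqref{DP} in any geodesic ball on which the squared distance from the center is smooth and strictly convex.

Convex functions underlie all these results, and one would like to know whether they must. Jost, Xin and Yang \cite{JXY} describe them as essentially necessary for regularity, and point out that their own method needs a whole family of them, with prescribed minimum points. The evidence for necessity that we know consists of symmetric examples \cite{HKW,JK,KW,Ta}. We shall prove necessity for arbitrary compact targets.

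We call a function \emph{strictly convex} if it is smooth with positive definite Hessian, and we consider two conditions on $(N,h)$.
\begin{itemize}
\item[(C)] $\partial N$ is strictly convex, and $N$ carries a strictly convex function.
\item[(C$^*$)] $\partial N$ is strictly convex, and every point of $N$ is a critical point of some strictly convex function on $N$.
\end{itemize}

\begin{theorem}\label{th-exist}
Let $g$ be a measurable metric on $M$. Assume that either
\begin{itemize}
\item[(a)] $N$ satisfies {\rm(C)} and $g$ is continuous at each point of $\partial M$, or
\item[(b)] $N$ satisfies {\rm(C$^*$)}.
\end{itemize}
Then \eqref{DP} has a locally energy minimizing solution for every $f\in C^0(\partial M,N)$. On compact subsets of $\inte M$ this solution obeys a H\"older estimate which is independent of $f$ and depends on $g$ only through $\Lambda$.
\end{theorem}

The theorem of \cite{PV} follows from case (a), with $N$ a closed concentric ball containing the datum. To state the converse we name three solvability properties of $(N,h)$. The last one involves smooth objects only.
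\begin{itemize}
\item[(D)] Problem \eqref{DP} is solvable for every $M$, every continuous $f$, and every measurable metric that is continuous at the points of $\partial M$.
\item[(D$^*$)] The same holds for every measurable metric.
\item[(E)] For every $M$, every smooth $f$, and every family of uniformly equivalent smooth metrics that agree on a fixed neighborhood of $\partial M$, the problems \eqref{DP} have an equicontinuous family of solutions.
\end{itemize}
A property holds \emph{stably} if it holds for all metrics on $N$ in some $C^\infty$-neighborhood of $h$.

\begin{theorem}\label{th-char}
For every compact connected Riemannian manifold $(N,h)$ of dimension $n\geq2$,
\[
{\rm(C)}\iff{\rm(D)}\text{ holds stably}\iff{\rm(E)}\text{ holds stably},
\]
\[
{\rm(C^*)}\iff{\rm(D^*)}\text{ holds stably}.
\]
Moreover, {\rm(C)} and {\rm(D)} are equivalent on a $C^\infty$-open and dense set of metrics on $N$.
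\end{theorem}

Nothing is assumed here about the topology, the curvature or the boundary of $N$. The heart of the matter is the following construction, in which the domain metric has a single singular point.

\begin{theorem}\label{th-counter}
Let $N$ be contractible with strictly convex boundary, and let $m\ge\max\{n+1,6\}$.
\begin{itemize}
\item[(a)] Suppose that $N$ carries no strictly convex function. Then there are $\mu\in C_c^\infty(\inte N)$ and a compact set $Z\subset\inte N$ with the following property. For every $s>0$ there exist a measurable metric $g$ on the unit ball $M\subset\R^m$, smooth away from the origin, and a smooth datum $f$ with values in $Z$, such that \eqref{DP} has no solution into $(N,e^{s\mu}h)$.
\item[(b)] Suppose only that some $q\in\inte N$ is a critical point of no strictly convex function. Then the same conclusion holds with $M\subset\R^m$ a smooth convex body containing the origin, possibly on its boundary.
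\end{itemize}
\end{theorem}

Two discs of revolution, with metric $dr^2+\sigma(r)^2d\theta^2$, show that these statements are sharp.
\begin{itemize}
\item If $\sigma'$ vanishes at one interior radius and is positive elsewhere, then (D) holds although (C) fails. So the word ``stably'' cannot be deleted from the first equivalence.
\item If $\sigma'>0$ and the disc contains a large part of a narrow cone, then (C) holds and (C$^*$) fails. It follows that the theorem of \cite{PV} itself becomes false when $g$ is allowed one discontinuity on $\partial M$.
\end{itemize}
Both examples are treated in Appendix \ref{app-sharp}. There we also record the exact condition, which is not a convexity condition, for solvability in a ball when only individual smooth metrics are considered.

Theorem \ref{th-exist} is proved by approximation from the estimates of Sections \ref{sec-int} and \ref{sec-bd}. The proof of Theorem \ref{th-counter} has three steps.
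\begin{enumerate}
\item If there is no strictly convex function, then $N$ has a convex core with a local maximum property. A conformal change turns this core, which need not be smooth, into a smooth contractible domain with nowhere convex boundary (Section \ref{sec-core}).
\item A sphere can be folded onto such a domain by a map that is harmonic for a suitable elliptic operator with drift (Section \ref{sec-fold}).
\item The drift can be absorbed into a homogeneous metric on the ball, for which a Pohozaev identity excludes all continuous solutions (Section \ref{sec-non}).
\end{enumerate}
The sources of the methods are discussed in Appendix \ref{app-known}.

\section{Interior estimates for minimizing maps}\label{sec-int}

We fix once and for all a smooth function $\chi$ on $\R$ with $\chi=0$ on $(-\infty,0]$, with $\chi',\chi''>0$ on $(0,\infty)$, and with $\chi(1)=1$.

\begin{lemma}\label{lem-target}
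Let $\partial N$ be nonempty and strictly convex.
\begin{itemize}
\item[(a)] $N$ is a domain in a closed Riemannian manifold $\hat N$ that admits a $1$-Lipschitz retraction onto $N$.
\item[(b)] There is a smooth $\rho_0\ge0$, supported arbitrarily near $\partial N$, which is strictly convex where it is positive, and is a positive constant with outward gradient on $\partial N$.
\item[(c)] If {\rm(C)} holds, then $N$ is diffeomorphic to a closed ball.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Extend $h$ to an outer collar, where it has the form $dt^2+h_t$, $0\le t\le\delta$, with $\partial_th_t>0$. Replace $h_t$ by $h_{\tau(t)}$, where $\tau$ is nondecreasing, equal to $t$ near $0$ and constant near $\delta$. Let $\hat N$ be the double. Fold $\hat N$ onto one half and collapse the collar onto $\partial N$. This map is $1$-Lipschitz because $h_{\tau(t)}\ge h_0$.

(b) Let $d=\dist(\cdot,\partial N)$. For large $C$ the function $e^{-Cd}$ is strictly convex near $\partial N$. Take $\rho_0=\chi(e^{-Cd}-c)$ with $c<1$ close to $1$.

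(c) Let $\psi$ be strictly convex, and let $\eta$ be a cutoff equal to $1$ near $\{\rho_0=0\}$ and to $0$ near $\partial N$. For small $\eps$ the function $\rho_0+\eps\eta\psi$ is strictly convex, and it is constant with outward gradient on $\partial N$. All its critical points are nondegenerate minima. Since $N$ is connected there is exactly one, and Morse theory gives the claim.
\end{proof}

By (a), any two points of $N$ are joined by a geodesic in $N$. Also, a map that minimizes energy among $N$-valued maps minimizes among $\hat N$-valued maps, and so it solves \eqref{system}.

In this section and the next we assume (C), and identify $N$ with the closed unit ball of $\R^n$. Expressions such as $|u-y|$ and $|Du|$ refer to this chart. Let $a$ be a measurable symmetric matrix on an open set $\Omega\subset\R^m$, with $\Lambda^{-1}I\le a\le\Lambda I$. A \emph{local minimizer} is a map $u\in W^{1,2}_{\rm loc}(\Omega,N)$ that minimizes $\int h_{ij}(u)\,aDu^i\cdot Du^j$ under compactly supported changes. Constants depend only on $m$, $\Lambda$ and $(N,h)$, and all balls considered lie compactly in $\Omega$. We set
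\[
\Theta(x,r)=r^{2-m}\int_{B_r(x)}|Du|^2 .
\]
For $y\in N$ and a cutoff $0\le\eta\le1$, the map $u-\eta(u-y)$ takes values in $N$. Comparison with it gives, for $r\le s<t\le2r$,
\[
\int_{B_s}|Du|^2\le C\int_{B_t\setminus B_s}|Du|^2+\frac{C}{(t-s)^2}\int_{B_{2r}}|u-y|^2 .
\]
Hole filling and the iteration lemma of \cite{GG} yield the Caccioppoli inequality
\begin{equation}\label{cacc}
\Theta(x,r)\le Cr^{-m}\int_{B_{2r}(x)}|u-y|^2\qquad(y\in N).
\end{equation}

\begin{lemma}\label{lem-eps}
There are $\eps_0,\alpha>0$ such that a local minimizer with $\Theta(x,r)\le\eps_0$ satisfies $\Theta(x,s)\le C(s/r)^{2\alpha}$ for all $s\le r$.
\end{lemma}

\begin{proof}
Rescale to $x=0$, $r=1$, and write $\Theta=\Theta(0,1)$. Let $w$ solve $\dv(aDw)=0$ in $B_1$ with $w-u\in W^{1,2}_0$. Then $\|Dw\|_2^2\le C\Theta$, and $w$ takes values in $N$ by the maximum principle. De Giorgi's theorem gives $\beta>0$ with $|w(x)-w(0)|^2\le C|x|^{2\beta}\Theta$ on $B_{1/2}$.

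Let $\zeta^i\in W_0^{1,2}(B_1)$ solve $-\dv(aD\zeta^i)=\operatorname{sign}(u^i-w^i)$. Then $|\zeta|\le C$, and testing \eqref{system} with $\zeta$ gives $\|u-w\|_1\le C\Theta$. By Nash's inequality,
\[
\|u-w\|_2^2\le C\|u-w\|_1^{4/(m+2)}\|D(u-w)\|_2^{2m/(m+2)}\le C\Theta^{1+2/(m+2)} .
\]
Hence \eqref{cacc} with $y=w(0)$ shows that, for $\theta\le1/4$,
\[
\Theta(0,\theta)\le C\big(\theta^{2\beta}+\theta^{-m}\Theta^{2/(m+2)}\big)\Theta .
\]
Choose $\theta$, and then $\eps_0$, so that the right side is at most $\Theta/2$, and iterate.
\end{proof}

\begin{proposition}\label{prop-holder}
A local minimizer in $B_R$ satisfies
\[
|u(x_1)-u(x_2)|\le C\big(|x_1-x_2|/R\big)^{\alpha}\qquad(x_1,x_2\in B_{R/2}).
\]
\end{proposition}

\begin{proof}
Let $\psi$ be a smooth convex function on $N$. By \eqref{system},
\[
\dv\big(aD(\psi\circ u)\big)=\mathcal H:=(\Hess\psi)_{ij}(u)\,aDu^i\cdot Du^j\ge0 .
\]
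Put $z=\sup_{B_{4r}}\psi\circ u-\psi\circ u$, and let $\zeta\in W_0^{1,2}(B_{2r})$ solve $-\dv(aD\zeta)=r^{-2}$. The Green function bounds of \cite{LSW} give $0\le\zeta\le C$ on $B_{2r}$ and $\zeta\ge c>0$ on $B_r$. We have
\[
\int\mathcal H\zeta^2=2\int aD\zeta\cdot D(z\zeta)-2\int z\,aD\zeta\cdot D\zeta\le2r^{-2}\int z\zeta .
\]
The weak Harnack inequality \cite[Theorem 8.18]{GT}, applied to the supersolution $z$, now gives
\begin{equation}\label{tele}
r^{2-m}\int_{B_r}\mathcal H\le C\Big(\sup_{B_{4r}}\psi\circ u-\sup_{B_r}\psi\circ u\Big).
\end{equation}
If $\psi$ is strictly convex, then $\mathcal H\ge c|Du|^2$. Summing \eqref{tele} we get $\sum_{j\ge3}\Theta(x,4^{-j}R)\le C$ for every $x\in B_{3R/4}$. So $\Theta(x,4^{-j}R)\le\eps_0$ for some $j\le C$. Lemma \ref{lem-eps} and Morrey's lemma finish the proof.
\end{proof}

\begin{lemma}\label{lem-limit}
Let $u_j$ be local minimizers for matrices $a_j$, with a common $\Lambda$, and let $a_j\to a$ almost everywhere. Then a subsequence converges, locally uniformly and in $W^{1,2}_{\rm loc}$, to a local minimizer for $a$.
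\end{lemma}

\begin{proof}
By Proposition \ref{prop-holder} and \eqref{cacc}, a subsequence converges to some $u$ locally uniformly and weakly in $W^{1,2}_{\rm loc}$. Testing the system for $u_j$ with $\eta^2(u_j-u)$, where $\eta$ is a cutoff, gives $\int\eta^2a_jDu_j\cdot D(u_j-u)\to0$. Since $a_jDu\to aDu$ in $L^2_{\rm loc}$, the convergence is strong.

Let $v$ be a competitor for $u$, and take $0\le\eta\le1$ with $\eta=1$ where $v\ne u$. Then $\eta v+(1-\eta)u_j$ is a competitor for $u_j$, and it converges strongly to $v$. Hence $u$ is a local minimizer.
\end{proof}

\section{Equicontinuity at the boundary}\label{sec-bd}

We shall use the classical fact that a solution of \eqref{DP} is smooth up to any part of $\partial M$ near which $g$ and $f$ are smooth. Finite energy there need not be assumed. Indeed, if $\tilde f$ is a smooth extension of $f$ and $w=u-\tilde f$ in a chart, then $\Delta_g(\pm w^i+C|w|^2)\ge-C'$ where $w$ is small. A barrier gives $|w|\le C\dist(\cdot,\partial M)$, and the interior gradient estimate makes $u$ Lipschitz.

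\begin{lemma}\label{lem-liou}
Let $v:\{x^m\ge0\}\to N$ be smooth and equal to a constant $q$ on $\{x^m=0\}$. If $v$ is a local minimizer for $a=I$ in the open half-space, then $v\equiv q$.
\end{lemma}

\begin{proof}
Locally $|v-q|\le Cx^m$. So $v-\eta(v-q)$ is a $W^{1,2}$-limit of competitors even when the support of $\eta$ meets the boundary. Thus \eqref{cacc} holds with $y=q$ on the half-balls $B_R^+$ centered at $0$. In particular $e(R)=R^{2-m}\int_{B_R^+}|dv|^2$ is bounded.

The tensor $|dv|^2\delta_{\alpha\beta}-2h(\partial_\alpha v,\partial_\beta v)$ is divergence free. Contract it with the position vector and with $e_m$, and integrate over $B_R^+$. The flat part of the boundary contributes $0$ in the first case and $\int|\partial_mv|^2\ge0$ in the second. With $S_R^+$ denoting the curved part, we obtain
\[
e'(R)=2R^{2-m}\int_{S_R^+}|\partial_rv|^2,\qquad
\int_{S_R^+}\frac{x^m}{|x|}\,|dv|^2\le2\int_{S_R^+}|dv|\,|\partial_rv| .
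\]
The maps $v_R(x)=v(Rx)$ are bounded in $W^{1,2}(B_2^+)$. By the first formula, $\partial_rv_R\to0$ in $L^2(B_2^+\setminus B_\delta)$ as $R\to\infty$, for every $\delta>0$. By the second, every weak limit of $v_R$ is constant, and its trace shows that it equals $q$. Now \eqref{cacc} gives $e(R)\to0$. Since $e$ is nondecreasing, it vanishes.
\end{proof}

\begin{proposition}\label{prop-equi}
Let $g_j$ be uniformly equivalent smooth metrics on $M$, and let $f_j$ be smooth data converging uniformly to $f$. Let $u_j$ minimize the $g_j$-energy among $N$-valued maps with trace $f_j$. Assume that either
\begin{itemize}
\item[(a)] $g_j(x_j)$ tends to a limit depending only on $x$ whenever $x_j\to x\in\partial M$, or
\item[(b)] {\rm(C$^*$)} holds.
\end{itemize}
Then $(u_j)$ is equicontinuous on $M$.
\end{proposition}

\begin{proof}
Proposition \ref{prop-holder} deals with the interior. Each $u_j$ is smooth near $\partial M$, by the boundary regularity theorem for minimizers into the closed manifold $\hat N$ \cite{SU2}.

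(b) Let $x_0\in\partial M$. Take a strictly convex $\psi$ that vanishes, together with its differential, at $f(x_0)$. It is positive elsewhere. The function $\psi\circ u_j$ lies below the $g_j$-harmonic function with boundary values $\psi\circ f_j$. These harmonic functions are equicontinuous at $x_0$ by \cite[Theorem 8.27]{GT}, and their values at $x_0$ tend to $0$. The claim follows.

(a) Write the points of a collar as $x=(x',x^m)\in\partial M\times[0,1)$. Let $\eps>0$ be so small that, for every $q\in N$, the function $|y-q|^2$ is $h$-convex on $\{|y-q|\le2\eps\}$. It suffices to find $\delta>0$ such that $|u_j(x)-f_j(x')|<\eps$ for all $j$ whenever $x^m<\delta$.

Suppose there is none. Along a subsequence, choose a point $x_j$ where this difference equals $\eps$, with $r_j=x_j^m>0$ as small as possible, and such that $r_j\to0$ and $x_j\to x_0\in\partial M$. Put $q=f(x_0)$ and, in a product chart, $v_j(x)=u_j(x_j'+r_jx)$. The rescaled matrices converge to a constant matrix. By Lemma \ref{lem-limit}, a subsequence of $v_j$ converges in the open half-space to a local minimizer $v$ for that matrix, and $|v(e_m)-q|=\eps$.

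By the choice of $r_j$, on any bounded part of the slab $0\le x^m\le1$ we have $|v_j-q|\le2\eps$ for large $j$. There $|v_j-q|^2$ is a bounded subsolution, and its values on $\{x^m=0\}$ tend to zero. Comparison and the linear boundary estimate give $|v-q|^2\le C(x^m)^\beta$ for some $\beta>0$. So $v$ attains the boundary value $q$ continuously, and is therefore smooth up to the boundary. After a linear change of variables, Lemma \ref{lem-liou} gives $v\equiv q$, a contradiction.
\end{proof}

\section{Dirichlet problems without solution}\label{sec-non}

From now on (C) is not assumed. In this section $N$ is isometrically embedded in a Euclidean space.

Let $M\subset\R^m$, $m\ge3$, be a smooth convex body containing $0$. Let $g$ be a metric whose coefficients are homogeneous of degree zero and smooth away from $0$. The position field $Y$ satisfies $\mathcal L_Yg=2g$. Let $u$ be smooth on $M\setminus\{0\}$, harmonic and of finite energy. If $0\in\partial M$, assume that near $0$ the boundary is flat and $u|_{\partial M}$ is constant. Contracting the divergence free tensor $|du|^2g-2u^*h$ with $Y$ gives the Pohozaev identity
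\begin{equation}\label{poho}
(m-2)\int_M|du|^2\vol=\int_{\partial M}\Big(g(Y,\nu)|du|^2-2h\big(du(Y),du(\nu)\big)\Big),
\end{equation}
where $\nu$ is the outer unit normal. The origin contributes nothing, because $\liminf_{r\to0}r\int_{M\cap\partial B_r}|du|^2=0$.

We first dispose of the two elementary obstructions to solvability.

\begin{lemma}\label{lem-necessary}
Suppose that \eqref{DP} is solvable for all smooth data on Euclidean balls of all dimensions. Then $N$ is contractible, and the principal curvatures of $\partial N$ are nonnegative.
\end{lemma}

\begin{proof}
All homotopy groups of $N$ vanish, so $N$ is contractible and $\partial N\neq\emptyset$. Let $F\le0$ be smooth and equal to $-\dist(\cdot,\partial N)$ near $\partial N$. Suppose that $\Hess F(e,e)<0$ for some $e\in T_q\partial N$. Take a curve $c$ in $\partial N$ with $c(0)=q$ and $c'(0)=e$. Let $u_\eps$ solve \eqref{DP} on the unit ball $B\subset\R^3$ with datum $c(\eps x^1)$, and put $v_\eps=(u_\eps-q)/\eps$. By \eqref{poho},
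\[
\int_B|dv_\eps|^2+\int_{\partial B}|\partial_rv_\eps|^2=\int_{\partial B}\big|d(v_\eps|_{\partial B})\big|^2 .
\]
So $v_\eps$ is bounded in $W^{1,2}$, and its Euclidean Laplacian is $O(\eps)$ in $L^1$. Hence $v_\eps\rightharpoonup v=x^1e$, and Green's formula gives $\partial_rv_\eps\rightharpoonup\partial_rv$ in $L^2(\partial B)$. The map $v$ satisfies the same identity, so $dv_\eps\to dv$ strongly. Therefore
\[
\eps^{-2}\Delta(F\circ u_\eps)=\tr\Hess F_{u_\eps}(dv_\eps,dv_\eps)\longrightarrow\Hess F(e,e)<0\quad\text{in }L^1(B).
\]
This contradicts $\int_B(1-|x|^2)\Delta(F\circ u_\eps)=-6\int_BF\circ u_\eps\ge0$.
\end{proof}

Let $L=A^{\alpha\beta}\partial_\alpha\partial_\beta+V^\alpha\partial_\alpha$ be an operator with smooth coefficients on a manifold $\Sigma$. It is \emph{elliptic} if $A>0$. For $\phi:\Sigma\to N$ define a section of $\phi^*TN$ by
\[
(\tau_L\phi)^i=L\phi^i+\Gamma^i_{jk}(\phi)A(d\phi^j,d\phi^k).
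\]
We call $\phi$ \emph{$L$-harmonic} if $\tau_L\phi=0$.

\begin{proposition}\label{prop-non}
Let $m\ge3$, and consider either of the following settings:
\begin{itemize}
\item $\Sigma=\Sph^{m-1}$, and $M$ is the unit ball;
\item $\Sigma$ is the closed upper hemisphere, and $M\subset\{x^m\ge0\}$ is a smooth convex body whose boundary contains a neighborhood of $0$ in $\{x^m=0\}$.
\end{itemize}
Let $\phi:\Sigma\to N$ be smooth, nonconstant, constant on $\partial\Sigma$, and $L$-harmonic for an elliptic $L$. Let $f$ be the smooth datum given by $\bar\phi(x)=\phi(x/|x|)$ on $\partial M\setminus\{0\}$. Then there is a measurable metric $g$ on $M$, smooth away from $0$, such that no continuous extension $u:M\to N$ of $f$ is harmonic in $\inte M\setminus\{0\}$.
\end{proposition}

\begin{proof}
Write $L=\dv_\Sigma(A\,d\,\cdot)+W$, with the round divergence and a vector field $W$. In polar coordinates define a matrix $a$, homogeneous of degree zero, by
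\[
aD\zeta\cdot D\zeta=\frac1{r^2}A(d_\Sigma\zeta,d_\Sigma\zeta)+\frac{2}{(m-2)r}\,\partial_r\zeta\;W\zeta+\lambda(\partial_r\zeta)^2 .
\]
There is $\lambda_0$ such that, for $\lambda>\lambda_0$, this form is positive definite and at least $(\lambda-\lambda_0)(\partial_r\zeta)^2$. It corresponds to the metric $g=(\det a)^{1/(m-2)}a^{-1}$. If $\zeta$ is independent of $r$, then
\[
\dv(aD\zeta)=\frac1{r^2}\dv_\Sigma(A\,d\zeta)+r^{1-m}\partial_r\Big(\frac{r^{m-2}}{m-2}W\zeta\Big)=\frac{L\zeta}{r^2}.
\]
So $\bar\phi$ is harmonic away from $0$ for every $\lambda$. Moreover $|d\bar\phi|^2\vol\le Cr^{-2}dx$ with $C$ independent of $\lambda$.

Suppose that $u$ is an extension as in the statement. It is smooth on $M\setminus\{0\}$. Near $0$ we have $\Delta_g|u-u(0)|^2\ge|du|^2$. Test this inequality with the square of an annular cutoff; no term arises on the flat boundary, where $u=u(0)$. We find that the energy of $u$ in $B_{2r}\setminus B_r$ is $O(r^{m-2})$. So $u$ has finite energy, and \eqref{poho} applies to both $u$ and $\bar\phi$. On $\partial M$ their differentials differ only in the normal direction, and $d\bar\phi(Y)=0$. Subtracting the two identities gives
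\begin{equation}\label{poho2}
(m-2)\int_M\big(|du|^2-|d\bar\phi|^2\big)\vol=-\int_{\partial M}g(Y,\nu)\,|du(\nu)-d\bar\phi(\nu)|^2\le0 .
\end{equation}

Now let $w=u-\bar\phi$. The vector $\Delta_g\bar\phi$ is normal to $N$ and has length at most $C|d\bar\phi|^2$. The component of $w$ normal to $N$ at $\bar\phi$ has length at most $C|w|^2$. Integration by parts and Hardy's inequality therefore give
\begin{align*}
\int_M\big(|du|^2-|d\bar\phi|^2\big)\vol&=\int_M\big(|dw|^2-2\langle\Delta_g\bar\phi,w\rangle\big)\vol\\
&\ge\Big((\lambda-\lambda_0)\frac{(m-2)^2}4-C\Big)\int_M\frac{|w|^2}{r^2}\,dx ,
\end{align*}
with $C$ independent of $\lambda$ and $u$. Fix $\lambda$ so that the bracket is positive. Then \eqref{poho2} forces $u=\bar\phi$, which is discontinuous at $0$.
\end{proof}

\section{Folding a sphere onto a saddle domain}\label{sec-fold}

Let $(S,\tilde h)$ be a Riemannian manifold of dimension $k\ge2$. A smooth domain $\{F\ge0\}$, with $dF\ne0$ on its boundary, is \emph{saddle} at a boundary point if it has a negative principal curvature there. Equivalently, $\Hess F(v,v)>0$ for some $v\in\ker dF$. A \emph{saddle domain} is a compact smooth domain that is saddle at all its boundary points.

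For Theorem \ref{th-counter}(b) we need a variant. In normal coordinates $(y^1,y')\in\R\times\R^{k-1}$ about some point, a \emph{spike} is a set
\[
T=\{0\le y^1\le r_0,\ |y'|\le b(y^1)\},\qquad b(r)=\eps r+r^3,\quad\eps>0 .
\]
In these coordinates $\Gamma(y)=O(|y|)$ and $\Gamma(y)(y,y)=0$. For $|\theta|\le1$, the curve $c(r)=(r,b(r)\theta)$ satisfies $c'=c/r+O(r^2)$, and so
\begin{equation}\label{accel}
\nabla_{c'}c'=(0,6r\theta)+O(r^3).
\end{equation}
For $|\theta|=1$ and small $r>0$ this vector points out of $T$. We always take $r_0$ so small that $T$ is saddle along its lateral boundary for $0<y^1\le r_0$.

To \emph{blunt} the spike, choose $0<r_1<r_0/3$ and a smooth nonincreasing $\vartheta$ with $\vartheta(0)>0$ and $\vartheta=0$ on $[r_1,\infty)$. Set
\[
T'=\{0<y^1\le r_0,\ |y'|^2\le B(y^1)\},\qquad B=b^2-\vartheta .
\]
Since $B'>0$ for $y^1>0$, the set $T'$ is smooth in $\{y^1<r_0\}$. Its \emph{cap} is $\partial T'\cap\{y^1<2r_1\}$. A \emph{saddle domain with a tip} is a compact smooth domain that coincides with $T'$ near $T\cap\{y^1\le3r_1\}$ and is saddle at all boundary points outside the cap.

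\begin{proposition}\label{prop-fold}
Let $m\ge\max\{k+1,6\}$, and let $K\subset S$ be contractible.
\begin{itemize}
\item[(a)] If $K$ is a saddle domain, there is a nonconstant smooth map $\Sph^{m-1}\to K$ that is $L$-harmonic for some elliptic $L$.
\item[(b)] If $K$ is a saddle domain with a tip, there is such a map from the closed hemisphere into $K\cup T$, and it is constant on the boundary.
\end{itemize}
\end{proposition}

\begin{proof}
Write $K=\{F\ge0\}$ and set
\[
\Sigma=\{(y,z)\in K\times\R^{m-k}:|z|^2=F(y)\},\qquad\phi(y,z)=y .
\]
The manifold $\Sigma$ bounds the contractible $m$-manifold $\{|z|^2\le F\}$. It is also the double of the analogous contractible $(m-1)$-manifold, whose boundary is connected, so it is simply connected. A compact contractible smooth manifold of dimension at least $6$ with simply connected boundary is diffeomorphic to a ball \cite[\S9]{Mi}. Hence $\Sigma$ is diffeomorphic to $\Sph^{m-1}$.

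(a) The expression $\tau_L\phi$ is pointwise linear in $L$, and ellipticity is a convex condition. By a partition of unity it suffices to find $L$ near each point $p\in\Sigma$. For this it suffices that, at $p$, the linear map $L\mapsto\tau_L\phi$ be onto and have an elliptic element in its kernel. Indeed, the kernels then form a smooth vector bundle near $p$, and that element extends to a local section.

If $z\ne0$, then $d\phi$ is onto, and both requirements are met by adjusting the first order part of $L$.

If $z=0$, then $T_p\Sigma=T_y\partial K\oplus\R^{m-k}$, and the image of $d\phi$ is $\ker dF$. The first order part of $L$ thus controls all components of $\tau_L\phi$ except $dF(\tau_L\phi)$. Applying $L$ to $F\circ\phi=|z|^2$ gives
\[
dF(\tau_L\phi)=2\sum_lA(dz^l,dz^l)-\tr_A\phi^*\Hess F .
\]
This is positive for $A=\partial_{z^1}\otimes\partial_{z^1}$. It is negative for $A=v\otimes v$, where $v\in T_y\partial K$ satisfies $\Hess F(v,v)>0$. So it takes both signs on positive definite $A$, and vanishes for one of them. This proves (a).

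(b) Choose $F=B(y^1)-|y'|^2$ on $T'\cap\{y^1\le3r_1\}$. The part of $\Sigma$ lying over $T'\cap\{y^1\le2r_1\}$ is a smoothly embedded closed disc. By the disc theorem \cite{Pa}, so is the closure of its complement. Replace the first disc by the cylinder $[0,2r_1]\times\Sph^{m-2}$, attached through $y^1=r$ and $(y',z)=b(r)\omega$. The resulting manifold is a closed disc. Extend $\phi$ to it by
\[
\phi(r,\omega)=\big(r,b(r)\pi\omega\big),
\]
where $\pi:\R^{k-1}\times\R^{m-k}\to\R^{k-1}$ is the projection. The extension is smooth, and constant on $\{r=0\}$. For $r>0$ it is the map of part (a) associated with $T$, so $L$ exists locally there.

Near $r=0$ we look for $L=\alpha\partial_r^2+\Delta_\omega+\beta r\partial_r+V$, with $V$ tangent to $\Sph^{m-2}$. The Christoffel terms in $\tau_L\phi$ are $O(r^3)$, as in \eqref{accel}. So $r^{-1}\tau_L\phi$ is an affine function of $(\alpha,\beta,V)$ whose coefficients are smooth up to $r=0$. At $r=0$ it equals
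\[
\Big(\beta,\ \big(6\alpha-(m-2)\eps+\beta\eps\big)\pi\omega+\eps\pi V\Big).
\]
Its linear part is onto, because $\omega$ and $T_\omega\Sph^{m-2}$ span $\R^{m-1}$. It vanishes for $\alpha=(m-2)\eps/6>0$, $\beta=0$, $V=0$. Hence an elliptic $L$ exists locally at these points too.
\end{proof}

\section{Conformal deformation of the convex core}\label{sec-core}

In this section $N$ is as in Theorem \ref{th-counter}. We put $Q=\emptyset$ in case (a) and $Q=\{q\}$ in case (b).

\subsection*{The core}
Let $\mathcal F$ be the family of smooth functions $\rho\ge0$ on $N$ that vanish on $Q$, equal a positive constant on $\partial N$, and are strictly convex on $\{\rho>0\}$. Such functions are convex everywhere, since their zeros are interior minima. The family is nonempty by Lemma \ref{lem-target}(b). Define the \emph{core}
\[
Z=\bigcap_{\rho\in\mathcal F}\rho^{-1}(0)\subset\inte N .
\]
Countably many $\rho_j$ give the same intersection. A rapidly convergent sum $\rho=\sum\eps_j\rho_j$ then lies in $\mathcal F$ and satisfies $Z=\rho^{-1}(0)$. We fix this $\rho$.

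\begin{lemma}\label{lem-core}
The core has the following properties.
\begin{itemize}
\item[(a)] $Z\ne Q$, the set $Z$ is connected, and it contains every geodesic of $N$ with endpoints in $Z$. Its neighborhoods $\{\rho\le t\}$, $t>0$, are contractible.
\item[(b)] If $x\in Z\setminus Q$ and $\psi$ is strictly convex near $x$, then $\psi|_Z$ has no local maximum at $x$.
\item[(c)] There is a submanifold $S\subset\inte N$ without boundary, of dimension $k\ge2$, that contains $Z$. The interior of $Z$ in $S$ is dense in $Z$ and totally geodesic in $N$. Statement {\rm(b)} also holds for functions on $S$ with the induced metric.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $Z=\emptyset$, then $\rho$ is strictly convex. If $Z=Q=\{q\}$, let $\eta$ be a cutoff near $q$. For small $\eps$, the function $\rho+\eps\eta\dist^2(\cdot,q)$ is strictly convex and critical at $q$. Both conclusions are excluded by hypothesis.

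Convexity of $\rho$ gives the statement about geodesics, and hence connectedness. Along a geodesic from a point outside $Z$ to a point of $Z$, the initial derivative of $\rho$ is negative. So $\rho$ has no critical points outside $Z$, and its gradient flow deformation retracts $N$ onto $\{\rho\le t\}$.

(b) Suppose that $\psi|_Z$ has a local maximum at $x$. Subtracting a small multiple of $\dist^2(\cdot,x)$, we may assume that the maximum is strict and that $\psi(x)=0$. Choose small concentric balls $B'\Subset B$ about $x$, away from $Q\cup\partial N$, and $\eps>0$ such that $\psi<-2\eps$ on $Z\cap(\bar B\setminus B')$. Let $\eta\ge0$ be supported in $B$ and equal to $1$ on $B'$.

On $B'$ the function $\eta\chi(\psi+\eps)$ is convex, and strictly convex where positive. Outside $B'$ it is supported in a compact set disjoint from $Z$, on which $\Hess\rho$ is bounded below by a positive multiple of $h$. So $C\rho+\eta\chi(\psi+\eps)\in\mathcal F$ for large $C$. This function is positive at $x\in Z$, a contradiction.

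(c) By Cheeger and Gromoll \cite[Theorem 1.6]{CG}, the closed connected convex set $Z$ is a topological submanifold of some dimension $k$, possibly with boundary. Its interior $Z^\circ$ is smooth and totally geodesic. By (a) and (b), $Z$ is neither a point nor a geodesic arc. It is not a closed submanifold of positive dimension either, since it would then be a retract of the contractible set $\{\rho\le t\}$ for small $t$. So $k\ge2$.

Let $x\in Z$, and take $y\in Z^\circ$ close to $x$. By convexity, $Z$ lies in $\exp_y(T_yZ^\circ)$ near $x$. So finitely many smooth $k$-dimensional submanifolds $S_i$ contain $Z$ locally. Their tangent spaces agree at points of $Z$, since they do so on $Z^\circ$. With a suitable partition of unity $\eta_i$ near $Z$, put $J=\frac12\sum\eta_i\dist^2(\cdot,S_i)$. On $Z$ we have $\nabla J=0$, and $\Hess J$ is the projection onto the common normal space.

Near $Z$, the eigenspaces of $\Hess J$ with eigenvalues greater than $1/2$ span a smooth bundle of rank $n-k$. The projection of $\nabla J$ to this bundle vanishes on $Z$ and is transversal to the zero section there. Its zero set near $Z$ is a $k$-dimensional submanifold $S$. The set $Z^\circ$ is open in $S$ and dense in $Z$, so the second fundamental form of $S$ vanishes on $Z$.

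Finally, let $\Pi$ be the normal projection onto $S$. A function $\psi$ that is strictly convex on $S$ near $x\in Z$ extends to $\psi\circ\Pi+C\dist^2(\cdot,S)$, which is strictly convex in $N$ near $x$ for large $C$.
\end{proof}

\subsection*{The conformal factor}
Until the end of the section we work in $S$. In particular $\inte Z$, $\partial Z$, $\exp$ and $\dist$ refer to $S$. Short geodesics of $N$ between points of $Z$ lie in $S$, so they are also the short geodesics of $S$. Fix a small $\delta>0$, and for $x\in Z$ define the open cone
\[
\mathcal C_x=\{t\exp_x^{-1}y:\ t>0,\ y\in\inte Z,\ \dist(x,y)<\delta\}.
\]
The union of these cones is open in $TS|_Z$. Radial contraction towards $x$ is an open map that locally preserves $Z$, so it preserves $\inte Z$. Therefore, in any chart centered at $x$,
\begin{equation}\label{cone}
tE\subset\inte Z\quad\text{for each compact }E\subset\mathcal C_x\text{ and all small }t>0 .
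\end{equation}
Each $\mathcal C_x$ is convex. Indeed, for $v,w\in\mathcal C_x$ the point $\exp_x(t(v+w)/2)$ is the midpoint of $\exp_x(tv)$ and a point $\exp_x(tw+o(t))$, and both of these lie in $\inte Z$ for small $t$.

Take a smooth $\eta$ with $\eta'<0$ on $[0,\delta^2)$ and $\eta=0$ on $[\delta^2,\infty)$. Define $\mu\in C_c^\infty(S)$ and its gradient $X$ by
\[
\mu(x)=\int_{\inte Z}\eta\big(\dist^2(x,y)\big)\,dy,\qquad
X(x)=-2\int_{\inte Z}\eta'\big(\dist^2(x,y)\big)\exp_x^{-1}y\,dy .
\]
By convexity, $X(x)\in\mathcal C_x$ for all $x\in Z$. By compactness there is $\kappa>0$ such that $\mathcal C_x$ contains the closed $\kappa$-ball about $X(x)$ for all $x\in Z$. By \eqref{cone}, the flow $\Phi_t$ of $X$ maps $Z$ into $\inte Z$ for $t>0$.

Fix $s>0$, and let $\nabla^s$ be the connection of $h_s=e^{2s\mu}h$. Then
\begin{equation}\label{conf}
(\nabla^s-\nabla^0)(v,v)=(\nabla^{2s}-\nabla^s)(v,v)=2s\,d\mu(v)v-s|v|^2X ,
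\end{equation}
where norms are those of $h$. For a small $\tau>0$ set
\[
\tilde h=\Phi_\tau^*h_{2s},\qquad U=\Phi_\tau^{-1}(\inte Z).
\]
The set $U$ is an open neighborhood of $Z$. The purpose of this pull-back is to let us work slightly outside $Z$, and then return to the totally geodesic set $\inte Z$. By \eqref{conf}, we can choose $\tau$ so small that the connection $\tilde\nabla$ of $\tilde h$ satisfies
\begin{equation}\label{key}
\xi\big((\tilde\nabla-\nabla^s)(v,v)\big)\ge\frac{s\kappa}4|\xi||v|^2
\end{equation}
for all covectors $\xi$ with $\xi(X)\le-\frac\kappa2|\xi|$ and all $v\in\ker\xi$.

\subsection*{Construction of a saddle domain}
We call a smooth domain \emph{good} at a boundary point if $X$ points strictly inwards there and the domain is saddle there for $\tilde h$.

\begin{lemma}\label{lem-piece}
Let $x\in\partial Z\setminus Q$. Every neighborhood of $Z$ contains a compact smooth domain $P$, with $x\in\inte P$, that is good at all points of $\partial P\setminus\inte Z$.
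\end{lemma}

\begin{proof}
Identify a small neighborhood of $x$ with a ball in $(T_xS,h)$ by the exponential map of $h_s$. We claim that, for every small $r$, the origin lies in the convex hull of the open set $B_r\cap\inte Z$.

If not, a nonzero linear function $\ell$ is nonpositive on $B_r\cap Z$. By \eqref{cone}, $\ell(X(x))<0$. The $h_s$-Hessian of $\ell$ vanishes at $x$. So by \eqref{conf} its $h$-Hessian on $\ker\ell$ equals $-s\,\ell(X)h$, which is positive definite. For large $C$, the function $\ell+C\ell^2$ is then strictly $h$-convex near $x$, and has a local maximum on $Z$ at $x$. This contradicts Lemma \ref{lem-core}, and proves the claim.

Thus $0$ is interior to the convex hull of a finite set $E_r\subset B_r\cap\inte Z$. Choose a convex polytope $E\subset\mathcal C_x$ containing the closed $\kappa$-ball about $X(x)$, and $t_0>0$ such that $tE\subset\inte Z$ for $0<t\le t_0$. Let $P_r$ be the convex hull of $E_r\cup t_0E$. All vertices of this polytope lie in $\inte Z$. As $r\to0$, it converges to $\bigcup_{0\le t\le t_0}tE\subset\{0\}\cup\inte Z$. Hence $P_r\setminus\inte Z$ shrinks to the origin.

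Write $P_r=\{G\le0\}$, where $G=\max_j\ell_j$ and the $\ell_j$ are affine with unit differentials. If $\ell_j$ vanishes at $y\in\partial P_r\setminus\inte Z$, then $t_0E\subset P_r$ gives
\[
d\ell_j(X(x))+\kappa\le|y|/t_0 .
\]
So $d\ell_j(X(x))\le-3\kappa/4$ once $r$ is small. Since $y$ is not a vertex, $G$ is invariant near $y$ under translation in some direction $v\ne0$.

Let $G'$ be a mollification of $G$ by an even kernel of very small support, and put $P=\{G'\le0\}\subset P_r$. This is a smooth domain with $0$ in its interior. By compactness, each point $y'\in\partial P\setminus\inte Z$ is near a point $y$ as above, in such a way that the following hold at $y'$:
\begin{itemize}
\item $\xi=dG'$ is a convex combination of the $d\ell_j$ with $\ell_j(y)=0$;
\item $\xi(v)=0$ and $D^2G'(v,v)=0$.
\end{itemize}
For small $r$ the first property gives $\xi(X)\le-\frac\kappa2|\xi|<0$ at $y'$. The Christoffel symbols of $h_s$ are $O(|y'|)$. So the second property and \eqref{key} give
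\[
\Hess_{\tilde h}G'(v,v)\le\Big(C|y'|-\frac{s\kappa}4\Big)|\xi||v|^2<0 .
\]
Thus $P$ is good at $y'$.
\end{proof}

\begin{lemma}\label{lem-spike}
Suppose that $Q=\{q\}\subset\partial Z$. Then $U$ contains a spike $T$ for $\tilde h$ and a compact smooth domain $P$, with $q\in\inte P$, having the following properties. The set $T\cap\{y^1\le3r_1\}$ is disjoint from $Z$, and near it $P$ coincides with the blunted spike $T'$. The field $X$ points strictly inwards along the cap, and $P$ is good at all other points of $\partial P\setminus\inte Z$.
\end{lemma}

\begin{proof}
Start with a spike whose vertex is $q$ and whose axis has the direction of $X(q)$. By \eqref{cone}, it lies in $\{q\}\cup\inte Z$ if $\eps$ and $r_0$ are small. Now move the vertex slightly backwards along the axis, keeping $\eps$ and $r_0$ fixed. The new spike $T$ contains $q$ in its interior. Since $0\notin\mathcal C_q$, we have $-X(q)\notin\overline{\mathcal C_q}$, so the new vertex is outside $Z$.

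As the displacement tends to zero, $T\setminus\inte Z$ shrinks to $q$. On this set $X$ is therefore as close as we wish to a positive multiple of $\partial_{y^1}$. Blunt the spike with $r_1$ small. Since $B'\ge2\eps\sqrt B$, the outer Euclidean unit normals of $T'$ in $\{y^1<r_0\}$ have first component at most $-\eps/\sqrt{1+\eps^2}$. So $X$ points strictly inwards on $\partial T'\setminus\inte Z$. Finally, round off the edge of $T'$ at $y^1=r_0$, which lies in $\inte Z$.
\end{proof}

\begin{proposition}\label{prop-saddle}
The manifold $(U,\tilde h)$ contains a contractible domain $K$ which is a saddle domain if $Q\cap\partial Z=\emptyset$, and a saddle domain with a tip $T\subset U$ otherwise.
\end{proposition}

\begin{proof}
Cover $\partial Z$ by the interiors of finitely many domains $P_1,\dots,P_l\subset U$ from the last two lemmas. If a spike is needed, take it as $P_1$, and choose the other domains disjoint from $T\cap\{y^1\le3r_1\}$. Write $P_i=\{F_i\ge0\}$, where $0$ is a regular value of $F_i$ and $F_i$ is a negative constant outside a compact set. By Sard's theorem, adding small constants to $F_2,\dots,F_l$ makes the hypersurfaces $\partial P_i$ pairwise transversal. By compactness this preserves their other properties.

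Choose also $F_0$, a negative constant outside a compact set, such that $\{F_0\ge0\}\subset\inte Z$ and $\max_{0\le i\le l}F_i>0$ on $Z$. Set
\[
H=\sum_{i=0}^l\chi(1+\lambda F_i),\qquad K=\{H\ge1\}.
\]
Then $\bigcup_i\{F_i\ge0\}\subset K\subset\bigcup_i\{F_i\ge-1/\lambda\}$. For large $\lambda$, the set $K$ is thus a compact neighborhood of $Z$ in $U$. If there is a spike, $K$ coincides with $T'$ near $T\cap\{y^1\le3r_1\}$.

We claim that, for large $\lambda$, at every point of $\{H=1\}$ outside the cap we have $dH(X)>0$ and $K$ is saddle. If not, let $\lambda\to\infty$ and let $x_\lambda\to x$ be points where this fails. Each term of $H(x_\lambda)$ is at most $1$, so $F_i(x)\le0$ for all $i$. Hence $x\notin Z$. Along a subsequence, $(1+\lambda F_i(x_\lambda))_+\to t_i\in[0,1]$, and $I=\{i:t_i>0\}$ is nonempty. For $i\in I$ we have $F_i(x)=0$, so $i\ne0$ and $P_i$ is good at $x$. At $x_\lambda$,
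\begin{align*}
\lambda^{-1}dH&=\sum_{i\in I}\chi'(t_i)\,dF_i+o(1),\\
\lambda^{-1}\Hess_{\tilde h}H&=\sum_{i\in I}\chi'(t_i)\Hess_{\tilde h}F_i+o(1)+\lambda\sum_i\chi''(1+\lambda F_i)\,dF_i\otimes dF_i .
\end{align*}
The first line gives $dH(X)>0$. In the second line the last sum is nonnegative, and there are two cases.
\begin{itemize}
\item If $I=\{i\}$, then $\ker dH\to\ker dF_i(x)$. So $K$ is saddle at $x_\lambda$ because $P_i$ is saddle at $x$.
\item If $I$ contains two indices $i$ and $j$, then $dF_i\otimes dF_i+dF_j\otimes dF_j$ has rank two at $x$, and so it vanishes on no hyperplane. The last term then tends to $+\infty$ on suitable unit vectors of $\ker dH$, and again $K$ is saddle at $x_\lambda$.
\end{itemize}
This proves the claim.

Since $X$ points inwards along all of $\partial K$, the flow preserves $K$. Since $\Phi_\tau(K)\subset Z$, the identity of $K$ is homotopic to a map into $Z$. For small $t$, the normal projection $\Pi$ maps the contractible set $\{\rho\le t\}\subset N$ into $K$, and it fixes $Z$. So the inclusion $Z\to K$ is null-homotopic, and $K$ is contractible.
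\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{th-exist}]
Mollify $g$ in charts, with one-sided kernels near $\partial M$. This gives uniformly equivalent smooth metrics $g_j\to g$ almost everywhere. In case (a), $g_j(x_j)\to g(x)$ whenever $x_j\to x\in\partial M$. Take smooth $f_j\to f$ uniformly. Since $N$ is a ball, each $f_j$ has a smooth extension, and the direct method provides a minimizer $u_j$.

By Proposition \ref{prop-equi}, a subsequence converges uniformly on $M$ to a map $u$ extending $f$. By Lemma \ref{lem-limit} this map is a local minimizer, and hence a solution. The estimate is Proposition \ref{prop-holder}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-counter}]
Extend the function $\mu$ of Section \ref{sec-core} to an element of $C_c^\infty(\inte N)$ that equals $\mu\circ\Pi$ near $Z$. Its gradient is tangent to $S$ along $Z$. So $\inte Z$ remains totally geodesic in $(N,h_{2s})$.

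Propositions \ref{prop-saddle} and \ref{prop-fold} give a nonconstant $L$-harmonic map $\phi$ into $(U,\tilde h)$. In case (a) it is defined on $\Sph^{m-1}$. In case (b) it may instead be defined on a hemisphere, and is then constant on the boundary. Now $\Phi_\tau$ is an isometry from $(U,\tilde h)$ onto $(\inte Z,h_{2s})$. So $\Phi_\tau\circ\phi$ is $L$-harmonic into $(N,e^{4s\mu}h)$, and Proposition \ref{prop-non} applies. Since $s>0$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-char}]
\emph{Sufficiency.} Condition (C) is clearly open in the $C^1$ topology. So is (C$^*$). Indeed, the critical point of a strictly convex function can be moved to any nearby point by adding a $C^2$-small function. By compactness, the functions in (C$^*$) can therefore be chosen with $\Hess\psi\ge ch$ and $|d\psi|\le C$ uniformly. Hence Theorem \ref{th-exist} and Proposition \ref{prop-equi}(a) show that (C) implies stable (D) and stable (E), and that (C$^*$) implies stable (D$^*$).

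\emph{Necessity of {\rm(C)}.} Let (D) or (E) hold stably. By Lemma \ref{lem-necessary}, $N$ is contractible and $\partial N$ is convex for all nearby metrics. A zero principal curvature could be made negative by a small conformal change, so $\partial N$ is strictly convex. If (C) failed, Theorem \ref{th-counter}(a) with small $s$ would contradict stable (D).

It would also contradict stable (E). With $g$ and $f$ as in the proof of that theorem, choose uniformly equivalent smooth metrics $g_j$ that equal $g$ outside $B_{1/j}$. An equicontinuous sequence of solutions would subconverge uniformly. By the interior estimates for harmonic maps of small oscillation, the limit would be a continuous extension of $f$ that is harmonic away from $0$. Proposition \ref{prop-non} excludes this.

\emph{Necessity of {\rm(C$^*$)}.} Let (D$^*$) hold stably. As before, $N$ is contractible with strictly convex boundary. Suppose that $q\in N$ is a critical point of no strictly convex function. Attach a thin outer collar to $N$. The new manifold is isometric to $(N,h')$ with $h'$ close to $h$, so it too satisfies (D$^*$) stably. In it $q$ is an interior point with the same property. This contradicts Theorem \ref{th-counter}(b).

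\emph{Generic metrics.} If $N$ is not contractible, then (C) and (D) fail for every metric. Otherwise consider the three open sets of metrics for which, respectively,
\begin{enumerate}
\item (C) holds;
\item $\partial N$ has a negative principal curvature somewhere;
\item $\inte N$ contains a contractible saddle domain of dimension $n$.
\end{enumerate}
On the first set (C) and (D) both hold. On the other two both fail, by Lemma \ref{lem-necessary}, Propositions \ref{prop-fold} and \ref{prop-non}, and Theorem \ref{th-exist}.

To see that the union is dense, take a nonempty open set of metrics that misses the first two sets. All its members have strictly convex boundary. On a closed manifold of dimension $n\ge3$, the metrics with no totally geodesic submanifolds of dimension $2\le k<n$ are dense; see \cite{MW} for $n\ge4$ and \cite{EW} for $n=3$. Applying this to the double of $N$, we find a member for which $k=n$ in Lemma \ref{lem-core} with $Q=\emptyset$. When $n=2$ this is automatic. By Proposition \ref{prop-saddle}, small conformal changes of that member lie in the third set.
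\end{proof}

\begin{remark}
The bound $m\ge6$ served only to recognize the sphere in Proposition \ref{prop-fold}. If $K$ is a ball, which is always so for $n\le3$, then $m\ge n+1$ suffices. For surfaces, Theorem \ref{th-counter} thus holds in every dimension $m\ge3$. For $n\ge3$ we have not determined the least $m$ in which an unsolvable problem must occur.
\end{remark}

\appendix

\section{Sharpness of the hypotheses}\label{app-sharp}

Suppose that $N$ is a ball with strictly convex boundary. In the proof of Theorem \ref{th-exist}(a), the strictly convex function was then used only in Proposition \ref{prop-holder}, to find a radius comparable to $R$ at which $\Theta\le\eps_0$. We use this observation twice below.

\begin{proposition}
Let $N=\{r\le2\}$ be a disc with a smooth metric $dr^2+\sigma(r)^2d\theta^2$, where $\sigma'(1)=0$ and $\sigma'>0$ elsewhere. Then {\rm(D)} holds and {\rm(C)} fails.
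\end{proposition}

\begin{proof}
The circle $r=1$ is a closed geodesic, so (C) fails. The function $\psi=\int_0^r\sigma$ has Hessian $\sigma'h$. By \eqref{tele}, the quantity $R^{2-m}\int_{B_R}\sigma'(u)|Du|^2$ falls below any given threshold within a bounded number of scales. It is therefore enough to prove the following. If $u_j$ are local minimizers in $B_4$, for matrices $a_j$ with a common $\Lambda$, and $\int_{B_1}\sigma'(u_j)|Du_j|^2\to0$, then along a subsequence
\begin{equation}\label{decay}
\limsup_j\Theta_j(0,t)\le Ct^{2\beta}\qquad(0<t<1/4).
\end{equation}

By \eqref{cacc} and Gehring's lemma, as in \cite{GG}, the maps $u_j$ are bounded in $W^{1,p}(B_1)$ for some $p>2$. Let $u$ be a weak limit. Then $Du=0$ almost everywhere on $\{r\circ u\ne1\}$. So $r\circ u$ is constant, and $u$ either is constant or takes values in the circle $r=1$. In both cases $|Du|\le C|\omega|$, where $\omega$ is the weak limit of $\omega_j=u_j^*(\sigma^2d\theta)$.

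Since $\partial_\theta$ is a Killing field, $\dv(a_j\omega_j)=0$. Also $|d\omega_j|\le C\sigma'(u_j)|Du_j|^2$, which tends to $0$ in $L^1$. Write $\omega_j=d\mathcal T\omega_j+\mathcal Td\omega_j$, where $\mathcal T$ is the homotopy operator of \cite{IL}. It is bounded on $L^1$ and from $L^p$ to $W^{1,p}$. So $\mathcal Td\omega_j$ tends to $0$ in $L^1$ and is bounded in $L^p$, and hence tends to $0$ in $L^2$.

Let $w_j$ solve $\dv(a_jDw_j)=0$ with the boundary values of $\mathcal T\omega_j$. It follows that $\omega_j-dw_j\to0$ in $L^2$. De Giorgi's estimate for $w_j$ gives $\int_{B_{2t}}|Du|^2\le Ct^{m-2+2\beta}$. The Poincar\'e inequality for $u$, the $L^2$ convergence of $u_j$ and \eqref{cacc} now give \eqref{decay}.
\end{proof}

\begin{proposition}
There is a geodesic ball in a complete surface, on which the squared distance from the center is smooth and strictly convex, with the following property. For some smooth datum, and some measurable metric on $M$ that is smooth except at one point of $\partial M$, problem \eqref{DP} has no solution in the ball.
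\end{proposition}

\begin{proof}
Take a complete surface of revolution with $\sigma'>0$ everywhere and $\sigma'=c<1/2$ for large $r$. The function $r^2$ is strictly convex. The end of the surface is a flat cone of total angle less than $\pi$, so it contains a geodesic loop. A strictly convex function cannot be critical at the base point of a loop. Hence Theorem \ref{th-counter}(b) applies to a large closed ball $N$ about the pole.

For small $s$, take a slightly smaller ball about the pole for the metric $e^{s\mu}h$. It contains $Z$, and the squared distance from its center is still smooth and strictly convex. The singular point of $g$ must lie on $\partial M$, by Theorem \ref{th-exist}(a).
\end{proof}

\begin{proposition}
Let $N$ be diffeomorphic to a closed ball and have strictly convex boundary. Then \eqref{DP} is solvable for all smooth $(M,g)$ and all continuous $f$ if and only if every minimizing tangent map $\R^j\to N$, $j\ge3$, is constant.
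\end{proposition}

\begin{proof}
Suppose that these maps are constant. Then local minimizers for smooth metrics are smooth \cite{SU1}. By \eqref{cacc} and the compactness of minimizers \cite{Lu}, local minimizers for rescalings of a fixed smooth metric subconverge strongly to smooth maps. So a radius with $\Theta\le\eps_0$ is always found within a bounded number of scales. The proof of Theorem \ref{th-exist}(a) then applies with $g_j=g$.

Conversely, let $\bar\phi$ be a nonconstant minimizing tangent map with $j$ least. It is smooth away from $0$ \cite{SU1}. Let $u$ be a solution on the Euclidean unit ball with the same boundary values. By \eqref{poho2} and the minimality of $\bar\phi$, the two maps have the same normal derivative on the sphere. Unique continuation \cite{Ar} gives $u=\bar\phi$, which is discontinuous.
\end{proof}

\section{Relation with known results and methods}\label{app-known}

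For smooth $g$ and smooth $f$, existence under (C) already follows from Lemma \ref{lem-target}(a), the Schoen--Uhlenbeck theory \cite{SU1,SU2} and Gordon's Liouville theorem \cite{Go}. We claim no novelty for that case. What Theorem \ref{th-exist}(a) adds is the treatment of measurable metrics and continuous data with a single convex function.

Section \ref{sec-int} assembles known techniques. The Caccioppoli inequality and the telescoping argument come from \cite{GG,GH}. Small energy regularity for measurable metrics goes back to Shi \cite{Sh}. Full interior regularity of weak solutions was obtained in \cite{JXY,LW} from families of convex functions. The barrier argument in Proposition \ref{prop-equi}(b) is the customary one; compare \cite{ACM,Ke}. Lemma \ref{lem-liou} is a global form of the constancy of boundary tangent maps \cite{SU2}.

In Section \ref{sec-non}, the use of Hardy's inequality to show that a homogeneous map minimizes follows J\"ager and Kaul \cite{JK}. The use of the stress tensor to prove nonexistence follows Karcher and Wood \cite{KW}. Our $L$-harmonic maps are the $V$-harmonic maps of \cite{CJW}.

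Pigola and Veronelli \cite{PV} asked whether Tachikawa's singular minimizers \cite{Ta}, which occur where convexity is lost, have a nonsymmetric counterpart. Theorem \ref{th-counter} provides one without any pinching condition. Its price is a small change of $h$ and one discontinuity of $g$.

The set $Z$ is a variant of the core of Harvey and Lawson \cite{HL}. Its local maximum property is modeled on that of minimal kernels in complex analysis \cite{ST}. Smoothing a maximum by a sum of convex functions is also a standard device in that subject.

That a saddle domain obstructs convexity is elementary. Amar \cite{Am} uses this fact to construct simple metrics on balls without convex foliations; see also \cite{La}. Proposition \ref{prop-saddle} is a converse to this criterion, up to a conformal change and passage to a totally geodesic submanifold.

\begin{thebibliography}{HKW}

\bibitem[Am]{Am} S. Amar, \emph{A simple manifold with no convex foliation in three dimensions and above}, arXiv:2611.39351.

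\bibitem[Ar]{Ar} N. Aronszajn, \emph{A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order}, J. Math. Pures Appl. 36 (1957), 235--249.

\bibitem[ACM]{ACM} P. Avil\'es, H. I. Choi, M. Micallef, \emph{Boundary behavior of harmonic maps on non-smooth domains and complete negatively curved manifolds}, J. Funct. Anal. 99 (1991), 293--331.

\bibitem[CG]{CG} J. Cheeger, D. Gromoll, \emph{On the structure of complete manifolds of nonnegative curvature}, Ann. of Math. 96 (1972), 413--443.

\bibitem[CJW]{CJW} Q. Chen, J. Jost, G. Wang, \emph{A maximum principle for generalizations of harmonic maps in Hermitian, affine, Weyl, and Finsler geometry}, J. Geom. Anal. 25 (2015), 2407--2426.

\bibitem[EW]{EW} H. M. El-Hasan, F. Wilhelm, \emph{Random 3-manifolds have no totally geodesic submanifolds}, arXiv:2404.01581.

\bibitem[GG]{GG} M. Giaquinta, E. Giusti, \emph{On the regularity of the minima of variational integrals}, Acta Math. 148 (1982), 31--46.

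\bibitem[GH]{GH} M. Giaquinta, S. Hildebrandt, \emph{A priori estimates for harmonic mappings}, J. Reine Angew. Math. 336 (1982), 124--164.

\bibitem[GT]{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem[Go]{Go} W. B. Gordon, \emph{Convex functions and harmonic maps}, Proc. Amer. Math. Soc. 33 (1972), 433--437.

\bibitem[HL]{HL} F. R. Harvey, H. B. Lawson, \emph{Geometric plurisubharmonicity and convexity: an introduction}, arXiv:1111.3875.

\bibitem[HKW]{HKW} S. Hildebrandt, H. Kaul, K.-O. Widman, \emph{An existence theorem for harmonic mappings of Riemannian manifolds}, Acta Math. 138 (1977), 1--16.

\bibitem[IL]{IL} T. Iwaniec, A. Lutoborski, \emph{Integral estimates for null Lagrangians}, Arch. Rational Mech. Anal. 125 (1993), 25--79.

\bibitem[JK]{JK} W. J\"ager, H. Kaul, \emph{Rotationally symmetric harmonic maps from a ball into a sphere and the regularity problem for weak solutions of elliptic systems}, J. Reine Angew. Math. 343 (1983), 146--161.

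\bibitem[JXY]{JXY} J. Jost, Y. L. Xin, L. Yang, \emph{The regularity of harmonic maps into spheres and applications to Bernstein problems}, arXiv:0912.0447.

\bibitem[KW]{KW} H. Karcher, J. C. Wood, \emph{Non-existence results and growth properties for harmonic maps and forms}, J. Reine Angew. Math. 353 (1984), 165--180.

\bibitem[Ke]{Ke} W. S. Kendall, \emph{Probability, convexity, and harmonic maps with small image I: uniqueness and fine existence}, Proc. London Math. Soc. 61 (1990), 371--406.

\bibitem[La]{La} K. Lam, \emph{Simple manifolds need not admit strictly convex foliations}, arXiv:2611.39358.

\bibitem[LW]{LW} H. Li, C. Wang, \emph{Harmonic maps on domains with piecewise Lipschitz continuous metrics}, arXiv:1108.4298.

\bibitem[LSW]{LSW} W. Littman, G. Stampacchia, H. F. Weinberger, \emph{Regular points for elliptic equations with discontinuous coefficients}, Ann. Scuola Norm. Sup. Pisa 17 (1963), 43--77.

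\bibitem[Lu]{Lu} S. Luckhaus, \emph{Partial H\"older continuity for minima of certain energies among maps into a Riemannian manifold}, Indiana Univ. Math. J. 37 (1988), 349--367.

\bibitem[Mi]{Mi} J. Milnor, \emph{Lectures on the $h$-cobordism theorem}, Princeton University Press, 1965.

\bibitem[MW]{MW} T. Murphy, F. Wilhelm, \emph{Random manifolds have no totally geodesic submanifolds}, arXiv:1703.09240.

\bibitem[Pa]{Pa} R. S. Palais, \emph{Extending diffeomorphisms}, Proc. Amer. Math. Soc. 11 (1960), 274--277.

\bibitem[PV]{PV} S. Pigola, G. Veronelli, \emph{Sobolev spaces of maps and the Dirichlet problem for harmonic maps}, arXiv:1412.3429.

\bibitem[SU1]{SU1} R. Schoen, K. Uhlenbeck, \emph{A regularity theory for harmonic maps}, J. Differential Geom. 17 (1982), 307--335.

\bibitem[SU2]{SU2} R. Schoen, K. Uhlenbeck, \emph{Boundary regularity and the Dirichlet problem for harmonic maps}, J. Differential Geom. 18 (1983), 253--268.

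\bibitem[Sh]{Sh} Y. Shi, \emph{A partial regularity result of harmonic maps from manifolds with bounded measurable Riemannian metrics}, Comm. Anal. Geom. 4 (1996), 121--128.

\bibitem[ST]{ST} Z. Slodkowski, G. Tomassini, \emph{Minimal kernels of weakly complete spaces}, J. Funct. Anal. 210 (2004), 125--147.

\bibitem[Ta]{Ta} A. Tachikawa, \emph{Rotationally symmetric harmonic maps from a ball into a warped product manifold}, Manuscripta Math. 53 (1985), 235--254.

\end{thebibliography}

\end{document}
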